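\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The spectrogram determines the STFT up to locally constant phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spectrogram determines the short-time Fourier transform on $\R^d$ up to one phase factor on each connected component of the set where it is non-zero. Nothing is assumed about the zeros of the window's ambiguity function. The only hypothesis is a weak time-frequency decay condition, which may be placed on either the window or the signal, and which is met even by the rectangular window. As a consequence, generic signals are phase retrievable for every non-zero window. For all Schwartz windows we also obtain H\"older stability in terms of a Poincar\'e constant. An example shows that the phases of different components may be coupled: a window can fail to do phase retrieval although no two non-zero signals have disjoint spectrograms.
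\end{abstract}

\section{Introduction}

Let $g\in L^2(\R^d)\setminus\{0\}$ be a known window. The short-time Fourier transform (STFT) of a signal $f\in L^2(\R^d)$ is
\begin{equation}\label{stft}
V_gf(x,\omega)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i\langle t,\omega\rangle}\dd t\qquad(x,\omega\in\R^d).
\end{equation}
We ask what the spectrogram $|V_gf|$ reveals about $f$. This is the basic model for ptychography and for many tasks in audio processing, see the survey \cite{GKR}. The signal $f$ is called \textit{phase retrievable} w.r.t.\ $g$ if every $h\in L^2(\R^d)$ with $|V_gh|=|V_gf|$ is a unimodular multiple of $f$. The window \textit{does phase retrieval} if all signals are phase retrievable.

It is classical that $g$ does phase retrieval if its ambiguity function $V_gg$ is non-zero on a dense set. Bartusel \cite{Bar} went beyond this criterion for windows of exponential decay and, when $d=1$, for one-sided windows. He showed that the spectrogram determines $f$ up to one phase on each piece of its support, the pieces being formed by chains of translates of the window. His results led him to regard disconnectedness as essentially the only obstacle to uniqueness. More recently, de Dios Pont, Jaming, Liehr and Taylor \cite{DJLT} proved that $g$ does phase retrieval if the interior of the zero set of $V_gg$ has finite measure.

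The same picture appears in the study of stability. For the Gaussian window, Grohs and Rathmair \cite{GR1,GR2} bounded the stability constant by a measure of disconnectedness of the spectrogram. Rathmair \cite{Rat} did so for certain windows whose ambiguity functions have no zeros and vary slowly in modulus. F\"uhr and Getter \cite{FG} showed in great generality that near disconnectedness causes instability, but their converse is confined to real-valued transforms.

All of these uniqueness and stability theorems start from information on the zeros of $V_gg$. The aim of this paper is to show that such information is unnecessary once connectivity is measured in the time-frequency plane. Our main result (Theorem \ref{thm:main}) is the implication
\begin{equation}\label{principle}
|V_gh|=|V_gf|\quad\Longrightarrow\quad \frac{V_gh}{V_gf}\ \text{ is locally constant on }\{V_gf\neq0\}.
\end{equation}
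It holds for all $f,h\in L^2(\R^d)$ if $g$ satisfies a weak decay condition, for instance if $|g|^2$ and $|\widehat g|^2$ have finite first absolute moments. It also holds for \textit{every} window in $L^2(\R^d)$ if $f$ satisfies that condition. In either case, $f$ is phase retrievable whenever $\{V_gf\ne0\}$ is connected, and this can be read off from the measurement.

For the Gaussian window the quotient in \eqref{principle} is meromorphic, and the implication follows from the open mapping theorem (cf.\ \cite{ADGY}). Our substitute for this structure is the following observation. If $f$ and $h$ have the same spectrogram, then $V_gg$ vanishes on the open set where $V_ff\neq V_hh$, and so do its derivatives. After a Fourier transform, this says that $V_gf$ and $V_gh$ have the same phase gradient. The identity that we differentiate also underlies \cite{Rat}, and our treatment of rough windows resembles the Beurling--Pollard argument in spectral synthesis \cite{Kah}.

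For Schwartz windows we obtain an explicit, generally non-local, formula for the phase gradient in terms of the spectrogram. Such phase-magnitude relations are well known for Gaussians \cite{Por,ACF}. The question of analogues for other windows was raised in \cite{PBS}.

\subsection{Structure of the paper}

Section \ref{sec:pre} collects facts on the STFT and introduces the decay condition. In section \ref{sec:uni} we prove \eqref{principle} and deduce generic uniqueness for every window (Corollary \ref{cor:generic}). We also show that, unlike in the setting of \cite{Bar}, ambiguities need not come from splitting a signal into two parts (Theorem \ref{thm:coupled}). Section \ref{sec:stab} contains the phase-magnitude relation and a stability estimate for arbitrary Schwartz windows (Theorem \ref{thm:stab}).

\subsection{Notation}

We write $\T$ for the unit circle, $\Sch$ for the Schwartz class, $\mathbf 1_E$ for an indicator function and $B_r(z)$ for an open ball, with $B_r:=B_r(0)$. The letter $C$ denotes constants that may change from line to line. For $z=(x,\omega)$ and $w=(y,\eta)$ in $\R^{2d}$, let $[z,w]:=\langle\omega,y\rangle-\langle\eta,x\rangle$. On $\R^{2d}$ we use the symplectic Fourier transform
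\[
\F\Psi(\zeta):=\int_{\R^{2d}}\Psi(z)e^{2\pi i[z,\zeta]}\dd z,
\]
which is a unitary involution of $L^2(\R^{2d})$. The Sobolev space $\Hs^s$ is normed by $\|(1+|\zeta|)^s\F\Psi\|_2$. Finally, $\delta_w\Psi:=\Psi(\cdot+w)-\Psi$, and $\partial_e$ is the derivative in the direction of a unit vector $e\in\R^{2d}$.

\section{The short-time Fourier transform and ambiguity functions}\label{sec:pre}

\subsection{The ambiguity function relation}

The standard facts in this subsection can be found in \cite{Gro}. Let $\rho(x,\omega)g(t):=e^{2\pi i\langle\omega,t-x/2\rangle}g(t-x)$, so that $\rho(z)\rho(w)=e^{\pi i[z,w]}\rho(z+w)$. From now on we use the symmetric normalization
\[
V_gf(z):=\langle f,\rho(z)g\rangle,\qquad A_f:=V_ff.
\]
It differs from \eqref{stft} by the factor $e^{\pi i\langle x,\omega\rangle}$, which changes neither moduli nor quotients. The function $V_gf$ is continuous, vanishes at infinity and is bounded by $\|f\|_2\|g\|_2$. It is a Schwartz function if $f$ and $g$ are. The orthogonality relations read
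\[
\langle V_{g_1}f_1,V_{g_2}f_2\rangle=\langle f_1,f_2\rangle\overline{\langle g_1,g_2\rangle}.
\]
In particular, $V_g$ is an isometry if $\|g\|_2=1$. The composition law gives
\begin{equation}\label{cov}
V_{\rho(w)g}f(z)=e^{-\pi i[z,w]}V_gf(z+w),\qquad V_g(\rho(w)f)(z)=e^{-\pi i[z,w]}V_gf(z-w).
\end{equation}

We need the polarized form of the ambiguity function relation (cf.\ \cite[Section 2.2]{Bar}).

\begin{lemma}\label{lm:prod}
For all $f_1,f_2,g_1,g_2\in L^2(\R^d)$,
\[
\F\big(V_{g_1}f_1\cdot\overline{V_{g_2}f_2}\big)=V_{f_2}f_1\cdot\overline{V_{g_2}g_1}.
\]
In particular, $|V_gf|=|V_gh|$ holds if and only if $(A_f-A_h)\cdot A_g\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{cov}, $e^{-2\pi i[\cdot,\zeta]}V_{g_2}f_2=V_{\rho(\zeta)g_2}(\rho(\zeta)f_2)$. Now apply the orthogonality relations.
\end{proof}

For $g\in\Sch$, let $X_eg:=\frac{\mathrm d}{\mathrm dt}\rho(te)g\big|_{t=0}\in\Sch$ and $L_e:=\partial_e-\pi i[z,e]$. Differentiating \eqref{cov}, we find for $u\in L^2(\R^d)$ that
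\begin{equation}\label{der}
V_{X_eg}u=L_eV_gu,\qquad V_u(X_eg)=-(\partial_e+\pi i[z,e])V_ug.
\end{equation}

Let $\varphi(t):=2^{d/4}e^{-\pi|t|^2}$ and $G(z):=A_\varphi(z)=e^{-\pi|z|^2/2}$. For $u\in L^2(\R^d)$, the quotient $V_\varphi u/G$ is an entire function of $x-i\omega$. The mean value inequality at the origin and \eqref{cov} therefore yield
\begin{equation}\label{mean}
|V_\varphi u(z)|^2\le C_r\int_{B_r(z)}|V_\varphi u(w)|^2\dd w\qquad(z\in\R^{2d},\ r>0).
\end{equation}

\subsection{Admissible windows and signals}

\begin{definition}
For $0\le s\le1$, let $\M_s$ be the space of all $u\in L^2(\R^d)$ with
\[
\int_{\R^{2d}}(1+|z|)^{2s}\,|V_\varphi u(z)|^4\dd z<\infty.
\]
\end{definition}

Since $V_\varphi u\in L^2\cap L^\infty$, we have $\M_0=L^2(\R^d)$. Even the smallest of these spaces is large.

\begin{lemma}\label{lm:class}
Each of the following conditions implies that $u\in L^2(\R^d)$ belongs to $\M_1$.
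\begin{enumerate}[a)]
\item $\int|t|\,|u(t)|^2\dd t+\int|\omega|\,|\widehat u(\omega)|^2\dd\omega<\infty$.
\item $|t|\,u(t)$ is bounded, and the first derivatives of $u$ are finite measures.
\item $\widehat u\in\M_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The marginals of $|V_\varphi u|^2$ are $|u|^2\ast\varphi^2$ and $|\widehat u|^2\ast\varphi^2$. Thus $(1+|z|)|V_\varphi u|^2$ is integrable. By \eqref{mean} it is also bounded, and hence square-integrable.

b) From $|x|\le|t|+|t-x|$ we see that $|x|\,V_\varphi u(x,\omega)$ is bounded. The first derivatives of $u\cdot\varphi(\cdot-x)$ are measures whose total variation is bounded uniformly in $x$, so $|\omega|\,V_\varphi u(x,\omega)$ is bounded too. Hence $(1+|z|)^2|V_\varphi u|^4\le C|V_\varphi u|^2$.

c) This follows from $|V_\varphi\widehat u(x,\omega)|=|V_\varphi u(-\omega,x)|$.
\end{proof}

\begin{example}
For $d=1$, the space $\M_1$ contains all compactly supported windows of bounded variation (rectangular, Hann, Hamming, Kaiser) and the one-sided exponential. It also contains their Fourier transforms, such as $\sin(\pi t)/(\pi t)$ and $(1+2\pi it)^{-1}$. In every dimension it contains $\Sch$, the indicator function of a ball, and the Fourier transform of the latter.
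\end{example}

The decay condition enters only through the next lemma.

\begin{lemma}\label{lm:reg}
Let $0\le s\le 1$.
\begin{enumerate}[a)]
\item If $u\in\M_s$, then $G(\cdot-a)A_u\in\Hs^s$ for every $a\in\R^{2d}$.
\item If $g\in\M_s$ and $f\in\M_{1-s}$, then $G\cdot V_gf\in\Hs^{1/2}$.
\item If $f\in\M_s$ and $|V_gh|=|V_gf|$ for some $g,h\in L^2(\R^d)$ with $g\ne0$, then $h\in\M_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By \eqref{cov}, $V_\varphi(\rho(a)\varphi)$ is a modulation of $G(\cdot-a)$. By Lemma \ref{lm:prod}, the Fourier transform of $A_u\overline{V_\varphi(\rho(a)\varphi)}$ has modulus
\[
|V_\varphi u(\cdot+a)|\,|V_\varphi u|\le|V_\varphi u(\cdot+a)|^2+|V_\varphi u|^2.
\]
The claim follows because modulations preserve $\Hs^s$.

b) Lemma \ref{lm:prod} gives $\F(G\cdot V_gf)=V_\varphi f\cdot\overline{V_\varphi g}$. By the Cauchy--Schwarz inequality,
\[
\|G\cdot V_gf\|_{\Hs^{1/2}}^2\le\big\|(1+|\zeta|)^{1-s}|V_\varphi f|^2\big\|_2\,\big\|(1+|\zeta|)^{s}|V_\varphi g|^2\big\|_2<\infty.
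\]

c) Since $A_g(0)>0$, we have $A_f=A_h$ on some ball $B_r$. Let $\psi\in C_c^\infty(B_r)$ be the autocorrelation of a non-zero, non-negative bump function. Then $k:=\F\psi$ is non-negative and $k(0)>0$. Applying $\F$ to $\psi GA_h=\psi GA_f$ gives $k\ast|V_\varphi h|^2=k\ast|V_\varphi f|^2$. Together with \eqref{mean}, we get $|V_\varphi h|^2\le C\,k\ast|V_\varphi f|^2$. Convolution with $k\in\Sch$ preserves polynomially weighted $L^2$-spaces, so $h\in\M_s$.
\end{proof}

\section{Uniqueness for STFT phase retrieval}\label{sec:uni}

\subsection{Connectivity in the time-frequency plane}

We normalize the window by $\|g\|_2=1$. Then $V_gV_g^\ast$ is the orthogonal projection onto the range of $V_g$.

\begin{theorem}\label{thm:main}
Let $\|g\|_2=1$, and suppose that $g\in\M_s$ and $f\in\M_{1-s}$ for some $s\in[0,1]$. In particular, either one of $f$ and $g$ may be an arbitrary $L^2$-function if the other lies in $\M_1$. Let $(U_m)_{m\in I}$ be the connected components of the open set $\{V_gf\neq0\}$.
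\begin{enumerate}[a)]
\item A signal $h\in L^2(\R^d)$ satisfies $|V_gh|=|V_gf|$ if and only if there are constants $\gamma_m\in\T$ with
\[
V_gh=\sum_{m\in I}\gamma_m\mathbf 1_{U_m}V_gf.
\]
\item If $\{V_gf\ne0\}$ is connected, then $f$ is phase retrievable w.r.t.\ $g$.
\item Let $f_m:=V_g^\ast(\mathbf 1_{U_m}V_gf)$. The signals with the same spectrogram as $f$ are exactly those sums $\sum_m\gamma_mf_m$, $\gamma\in\T^I$, which have norm $\|f\|_2$. The signal $f$ is phase retrievable if and only if $\|\sum_m\gamma_mf_m\|_2<\|f\|_2$ for every non-constant $\gamma\in\T^I$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the ``only if'' part of a), which we prove in the next two subsections. The ``if'' part is trivial, and b) follows from a) because $V_g$ is injective.

To obtain c) from a), let $\Psi:=\sum_m\gamma_m\mathbf 1_{U_m}V_gf$. Then $\|\Psi\|_2=\|f\|_2$ and $V_g^\ast\Psi=\sum_m\gamma_mf_m$. We have $\|V_g^\ast\Psi\|_2\le\|\Psi\|_2$, with equality exactly when $\Psi$ lies in the range of $V_g$. In that case $\Psi=V_g(V_g^\ast\Psi)$, and $V_g^\ast\Psi\in\T f$ if and only if $\gamma$ is constant.

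\subsection{Phase differences}

Let $g$ and $f$ be as in Theorem \ref{thm:main}, and suppose that $|V_gh|=|V_gf|$. Put
\[
D:=A_f-A_h,\qquad P:=G\cdot V_gf,\qquad Q:=G\cdot V_gh.
\]
Then $DA_g\equiv0$ and $|P|=|Q|$. By Lemma \ref{lm:reg}, $h\in\M_{1-s}$ and $P,Q\in\Hs^{1/2}$. We compare the phase increments of $P$ and $Q$ by means of
\[
E_w(z):=P(z)\overline{P(z+w)}-Q(z)\overline{Q(z+w)}.
\]
Our first goal is to show that $E_w$ is, in a weak sense, of smaller order than $|w|$. The gain comes from the following fact about disjoint supports.

\begin{lemma}\label{lm:disj}
Let $0\le s\le1$, and let $u\in\Hs^{1-s}$ and $v\in\Hs^s$ be continuous with $uv\equiv0$. Then
\[
\int|u(\zeta)|\,|v(\zeta+w)|\dd\zeta=o(|w|)\qquad(w\to0).
\]
\end{lemma}

\begin{proof}
Wherever the integrand is non-zero, we have $v(\zeta)=0=u(\zeta+w)$, so it equals $|\delta_wu(\zeta)|\,|\delta_wv(\zeta)|$. The integral is thus at most $\|\delta_wu\|_2\|\delta_wv\|_2$. For $\Psi\in\Hs^t$ with $0\le t\le1$, Plancherel's theorem gives $\|\delta_w\Psi\|_2=O(|w|^t)$. If $t<1$, dominated convergence improves this to $o(|w|^t)$. At least one of $s$ and $1-s$ is smaller than $1$.
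\end{proof}

\begin{lemma}\label{lm:small}
For every $a\in\R^{2d}$, we have $\F E_w(a)=o(|w|)$ as $w\to0$.
\end{lemma}

\begin{proof}
Let $\Delta_w:=V_gf\cdot\overline{V_gf(\cdot+w)}-V_gh\cdot\overline{V_gh(\cdot+w)}$. Lemma \ref{lm:prod} with $g_1=g$ and $g_2=\rho(w)g$, combined with \eqref{cov}, gives
\[
\F\big(e^{\pi i[\cdot,w]}\Delta_w\big)(\zeta)=e^{\pi i[\zeta,w]}D(\zeta)\overline{A_g(\zeta+w)}.
\]
The left-hand side equals $\F\Delta_w(\zeta+w/2)$. Hence
\[
|\F\Delta_w(\zeta)|=|D(\zeta-w/2)|\,|A_g(\zeta+w/2)|.
\]
Now $E_w$ is the product of $\Delta_w$ and $G(z)G(z+w)=e^{-\pi|w|^2/4}e^{-\pi|z+w/2|^2}$. The Fourier transform of this Gaussian has modulus $e^{-\pi|w|^2/4}e^{-\pi|\zeta|^2}=G(\zeta-w/2)G(\zeta+w/2)$. By the convolution theorem and a shift of the variable,
\[
|\F E_w(a)|\le\int|u(\zeta)|\,|v(\zeta+w)|\dd\zeta,\qquad u:=G(\cdot-a)D,\quad v:=G(\cdot-a)A_g.
\]
We have $uv\equiv0$, and Lemma \ref{lm:reg}a) gives $u\in\Hs^{1-s}$ and $v\in\Hs^s$. So Lemma \ref{lm:disj} applies.
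\end{proof}

For $u,v\in\Hs^{1/2}$ and $t\neq 0$, Plancherel's theorem shows that
\begin{equation}\label{form}
\Big|\frac1t\int u\,\overline{\delta_{te}v}\,\Big|\le2\pi\|u\|_{\Hs^{1/2}}\|v\|_{\Hs^{1/2}}.
\end{equation}
By dominated convergence on the Fourier side, the expression inside the modulus has a limit $\beta_e(u,v)$ as $t\to0$. This defines a bounded sesquilinear form on $\Hs^{1/2}$. It equals $\int u\,\overline{\partial_ev}$ if $v\in\Hs^1$.

\begin{lemma}\label{lm:current}
For every unit vector $e$ and every $\psi\in C_c^\infty(\R^{2d})$,
\begin{equation}\label{current}
\beta_e(\psi P,P)=\beta_e(\psi Q,Q).
\end{equation}
\end{lemma}

\begin{proof}
Since $|P|=|Q|$, we have $E_w=P\,\overline{\delta_wP}-Q\,\overline{\delta_wQ}$. The difference of the two sides of \eqref{current} is therefore the limit, as $t\to0$, of
\[
\frac1t\int\psi E_{te}=\int\F\psi(-a)\,\frac{\F E_{te}(a)}t\dd a.
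\]
The integrand on the right tends to zero pointwise by Lemma \ref{lm:small}. Multiplication by $e^{2\pi i[\cdot,a]}$ has norm at most $(1+|a|)^{1/2}$ on $\Hs^{1/2}$, so \eqref{form} gives $|\F E_{te}(a)|\le C(1+|a|)^{1/2}|t|$. By dominated convergence, the limit is zero.
\end{proof}

\subsection{Phase propagation}

Formally, \eqref{current} states that $\overline P\,\partial_eP=\overline Q\,\partial_eQ$, and division by $|P|^2=|Q|^2$ gives $\partial_e\log P=\partial_e\log Q$. Half a derivative is enough to justify this.

Recall that $\|u\|_{\Hs^{1/2}}^2$ is comparable to $\|u\|_2^2+\int\|\delta_wu\|_2^2\,|w|^{-2d-1}\dd w$. This implies
\begin{align}
\|uv\|_{\Hs^{1/2}}&\le C\big(\|u\|_\infty\|v\|_{\Hs^{1/2}}+\|v\|_\infty\|u\|_{\Hs^{1/2}}\big),\label{alg}\\
\|\chi\cdot\Theta(u)\|_{\Hs^{1/2}}&\le C_{\chi,\Theta}\big(1+\|u\|_{\Hs^{1/2}}\big),\label{comp}
\end{align}
where $\chi\in C_c^\infty(\R^{2d})$ and $\Theta:\C\to\C$ is bounded and Lipschitz. We apply \eqref{comp} with functions $\Theta$ that agree with $|\xi|^{-2}$ or $1/\overline\xi$ outside a small disc about $\xi=0$.

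\begin{lemma}\label{lm:prop}
The quotient $Q/P$ is locally constant on $\{P\neq0\}$.
\end{lemma}

\begin{proof}
Let $P(z_0)\ne0$. Choose a ball $U$ about $z_0$ so small that $P(\overline U)$ and $Q(\overline U)$ lie in open discs whose closures avoid $0$. Fix a branch of the logarithm on each disc, and let $\chi\in C_c^\infty(U)$.

The function $\psi:=\chi/|P|^2=\chi/|Q|^2$ is continuous and compactly supported, and it lies in $\Hs^{1/2}$ by \eqref{comp}. Its mollifications converge to it both uniformly and in $\Hs^{1/2}$. By \eqref{alg}, the identity \eqref{current} extends to $\psi$. Thus
\begin{equation}\label{divided}
\beta_e(\chi/\overline P,P)=\beta_e(\chi/\overline Q,Q).
\end{equation}

Next, let $P_n$ be mollifications of $P$. They converge to $P$ uniformly and in $\Hs^{1/2}$. For large $n$ the set $P_n(\overline U)$ lies in the disc chosen for $P$, and
\[
\beta_e(\chi/\overline{P_n},P_n)=\int\chi\,\overline{\partial_e\log P_n}=-\int\partial_e\chi\;\overline{\log P_n}.
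\]
The functions $\chi/\overline{P_n}$ are bounded in $\Hs^{1/2}$ by \eqref{comp}, and they converge to $\chi/\overline P$ in $L^2$. Hence they converge weakly in $\Hs^{1/2}$. As $P_n\to P$ strongly, we obtain
\[
\beta_e(\chi/\overline P,P)=-\int\partial_e\chi\;\overline{\log P}.
\]
The same holds for $Q$. By \eqref{divided}, the continuous function $\log Q-\log P$ has vanishing distributional gradient on $U$, so it is constant there.
\end{proof}

Since $Q/P=V_gh/V_gf$ is unimodular on $\{V_gf\ne0\}$, and $V_gh$ vanishes outside this set, the proof of Theorem \ref{thm:main} is complete.

\subsection{Consequences and examples}

Ambiguities are exceptional for every window. We say that $u\in L^2(\R^d)$ has \textit{finite variance} if $|t|\,u$ and $|\omega|\,\widehat u$ are square-integrable.

\begin{corollary}\label{cor:generic}
Let $g\in L^2(\R^d)\setminus\{0\}$.
\begin{enumerate}[a)]
\item Let $f\in L^2(\R^d)$. If $f$ or $g$ has finite variance, then $f+c\varphi$ is phase retrievable w.r.t.\ $g$ for almost every $c\in\C$.
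\item The phase retrievable signals form a dense $G_\delta$-subset of $L^2(\R^d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
a) If $u$ has finite variance, then $z\mapsto\rho(z)u$ is a $C^1$-map into $L^2(\R^d)$. Hence $V_gf$ is $C^1$. Since $V_g\varphi(z)=\overline{V_\varphi g(-z)}$, the set $O:=\{V_g\varphi\neq0\}$ is the complement of the zero set of a non-zero entire function. It is therefore open, dense and connected.

Let $\Gamma$ be the union of all line segments in $O$ with rational endpoints. This set is dense and connected. Its image under the $C^1$-function $-V_gf/V_g\varphi$ is a countable union of $C^1$-curves, and thus a null set in $\C$. For $c$ outside this image, the set $\{V_g(f+c\varphi)\ne0\}$ contains $\Gamma$ and is consequently connected. By Lemma \ref{lm:class}a), Theorem \ref{thm:main}b) applies with $s=0$ or $s=1$.

b) Density follows from a). Let $N_n$ be the set of all $f$ for which some $h$ satisfies $|V_gh|=|V_gf|$ and $\dist(h,\T f)\ge1/n$. It suffices to show that $N_n$ is closed. Let $f_j\in N_n$ converge to $f$, with corresponding signals $h_j$. Since $\|h_j\|_2=\|f_j\|_2$, we may assume that $h_j$ converges weakly to some $h$. Then $V_gh_j\to V_gh$ pointwise, so $|V_gh|=|V_gf|$. This gives $\|h\|_2=\|f\|_2=\lim\|h_j\|_2$. The convergence is thus strong, and $f\in N_n$.
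\end{proof}

For Schwartz windows, the phase also propagates across all zeros of finite order.

\begin{corollary}
Let $g\in\Sch\setminus\{0\}$ and $f,h\in L^2(\R^d)$ satisfy $|V_gh|=|V_gf|$. Let $U^\ast$ be the open set of points at which $V_gf$ does not vanish to infinite order. Then $V_gh=\gamma V_gf$ on $U^\ast$ for a locally constant function $\gamma:U^\ast\to\T$. In particular, $f$ is phase retrievable if $U^\ast$ is connected.
\end{corollary}

\begin{proof}
Let $\mathcal W$ consist of all windows $X_{e_1}\cdots X_{e_n}g$ with $n\ge0$. By \eqref{der}, $U^\ast$ is the union of the sets $\{V_{g_1}f\neq0\}$, $g_1\in\mathcal W$. Also by \eqref{der}, for $g_1,g_2\in\mathcal W$ the function $V_{g_2}g_1$ arises from $A_g$ by a differential operator. It therefore vanishes on the open set $\{A_f\ne A_h\}$. Lemma \ref{lm:prod} yields
\[
V_{g_1}f\cdot\overline{V_{g_2}f}=V_{g_1}h\cdot\overline{V_{g_2}h}.
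\]
Hence the quotients $V_{g_1}h/V_{g_1}f$ are unimodular and agree wherever two of them are defined. Each is locally constant by Theorem \ref{thm:main}.
\end{proof}

For the windows considered in \cite{Bar}, every ambiguity comes from a decomposition of the signal into parts with disjoint spectrograms, whose phases can be changed independently. One might hope to strengthen Theorem \ref{thm:main} to a statement of this kind. We show that this is impossible, using functions with periodic gaps in time and frequency (cf.\ \cite{MZ}). The genericity step is similar to the perturbation argument in \cite{DJLT}.

\begin{theorem}\label{thm:coupled}
There is a window $g\in\Sch(\R)$ with the following properties.
\begin{enumerate}[a)]
\item $g$ does not do phase retrieval.
\item If $u,v\in L^2(\R)$ satisfy $V_gu\cdot V_gv\equiv0$, then $u=0$ or $v=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof we use the normalization \eqref{stft}. Let $\alpha:=1/10$ and
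\[
Z:=\{(x,\omega):\ \dist(x,2\Z+1)\le\alpha,\ \dist(\omega,\Z)\le\alpha\}.
\]
We first construct $g$ such that $V_gg$ vanishes on $Z$ and is non-zero on a dense subset of $\R^2\setminus Z$.

For $\psi\in C_c^\infty(\R)$ and a rapidly decreasing sequence $c=(c_j)_{j\in\Z}$, put $\psi\odot c:=\sum_jc_j\psi(\cdot-j)\in\Sch(\R)$ and $\widehat c(\theta):=\sum_jc_je^{-2\pi ij\theta}$. A direct computation gives
\begin{gather*}
V_{\psi'\odot c'}(\psi\odot c)(x,\omega)=\sum_{k\in\Z}V_{\psi'}\psi(x-k,\omega)\,S_{c,c'}(k,\omega),\\
S_{c,c'}(k,\omega):=\sum_jc_j\overline{c'_{j-k}}e^{-2\pi ij\omega}=\int_0^1\widehat c(\theta+\omega)\overline{\widehat{c'}(\theta)}e^{2\pi ik\theta}\dd\theta.
\end{gather*}
Let $\mathcal X$ be the Fr\'echet space of pairs $(\psi,b)$, where $\psi$ is smooth and supported in $[0,1-\alpha]$, and $\widehat b$ is smooth and supported in $[0,\frac12-\alpha]+\Z$. Put $\mu_j:=1$ for even $j$ and $\mu_j:=2i$ for odd $j$, and let $g_{\psi,b}:=\psi\odot(\mu b)$. The product $\mu_j\overline{\mu_{j-k}}$ equals $-2i(-1)^j$ for odd $k$ and $\frac52-\frac32(-1)^j$ for even $k$. Hence
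\begin{equation}\label{parity}
S_{\mu b,\mu b'}(k,\omega)=\begin{cases}-2i\,S_{b,b'}(k,\omega+\frac12),&k\text{ odd},\\[2pt] \frac52S_{b,b'}(k,\omega)-\frac32S_{b,b'}(k,\omega+\frac12),&k\text{ even}.\end{cases}
\end{equation}
For pairs in $\mathcal X$, the factor $V_{\psi'}\psi(x-k,\omega)$ vanishes unless $|x-k|<1-\alpha$, and $S_{b,b'}(k,\omega)$ vanishes unless $\dist(\omega,\Z)<\frac12-\alpha$. At a point of $Z$, the first fact removes all even $k$ and the second removes all odd $k$. So the ambiguity function of every $g_{\psi,b}$ vanishes on $Z$.

Now let $z=(x,\omega)\notin Z$. There are $k\in\Z$ and $\omega'\in\{\omega,\omega+\frac12\}$ with
\[
|x-k|<1-\alpha,\qquad\dist(\omega',\Z)<\tfrac12-\alpha,\qquad\omega'=\omega+\tfrac12\ \text{ if $k$ is odd}.
\]
Indeed, if $\dist(x,2\Z+1)>\alpha$, take the even integer nearest to $x$. Otherwise take the nearest odd integer and note that $\dist(\omega,\Z)>\alpha$.

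Let $\psi,\psi'$ be narrow non-negative bumps whose centres differ by $x-k$. Let $\widehat b,\widehat{b'}$ be narrow non-negative bumps whose centres differ by $\omega'$ modulo $1$. Then only the index $k$ contributes, $S_{b,b'}(k,\omega')\ne0$, and $S_{b,b'}(k,\omega'+\frac12)=0$. By \eqref{parity}, $V_{g_{\psi',b'}}g_{\psi,b}(z)\neq0$. Polarization in $\psi$ and in $b$ shows that $(\psi,b)\mapsto V_{g_{\psi,b}}g_{\psi,b}(z)$ is not identically zero on $\mathcal X$. This function is continuous, and polynomial on each real line, so its zero set is closed and nowhere dense. By Baire's theorem, some $g=g_{\psi,b}$ satisfies $V_gg(z)\ne0$ for all rational $z\notin Z$.

a) Choose smooth non-zero $\chi$ and $\widehat c$, supported in $[0,\alpha]$ and $[0,\alpha]+\Z$ respectively. Let $f:=\chi\odot c$ and $h:=\chi\odot((-1)^jc_j)_j$. Then
\[
V_ff(x,\omega)-V_hh(x,\omega)=2\sum_{k\text{ odd}}V_\chi\chi(x-k,\omega)\,S_{c,c}(k,\omega),
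\]
which vanishes outside $Z$. Thus $|V_gf|=|V_gh|$ by Lemma \ref{lm:prod}. However, $f\neq0$ and $\langle f,h\rangle=\|\chi\|_2^2\,S_{c,c}(0,\frac12)=0$.

b) Suppose that $v\ne0$. By Lemma \ref{lm:prod} we have $V_vu\cdot\overline{V_gg}\equiv0$, so $V_vu$ vanishes outside $Z$ by continuity. Consequently $u(t)v(t-x)=0$ for almost all $(t,x)$ with $\dist(x,2\Z+1)>\alpha$. By Fubini's theorem, $u$ vanishes almost everywhere outside a translate of $2\Z+[-\alpha,\alpha]$. Since $|V_vu(x,\omega)|=|V_{\widehat v}\widehat u(\omega,-x)|$, the same argument shows that $\widehat u$ vanishes outside a translate of $\Z+[-\alpha,\alpha]$. These two facts give
\[
0=|\langle u,u(\cdot-1)\rangle|=\Big|\int|\widehat u(\omega)|^2e^{2\pi i\omega}\dd\omega\Big|\ge\cos(2\pi\alpha)\|u\|_2^2,
\]
and hence $u=0$.
\end{proof}

\section{Stability for STFT phase retrieval}\label{sec:stab}

Throughout this section, $g\in\Sch$ is an arbitrary window with $\|g\|_2=1$. We write $F:=V_gf$ and $H:=V_gh$. Both functions are smooth.

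\subsection{A phase-magnitude relation}

Lemma \ref{lm:prod} with $g_1=g$ and $g_2=X_eg$, together with \eqref{der}, gives
\begin{equation}\label{curF}
\F\big(F\,\overline{L_eF}\big)=A_f\cdot\overline{L_eA_g}.
\end{equation}

\begin{theorem}\label{thm:pm}
Let $m_e:=L_eA_g/A_g$ on $\{A_g\neq0\}$ and $m_e:=0$ elsewhere. For every $f\in L^2(\R^d)$,
\[
F\,\overline{L_eF}=\F\big(\overline{m_e}\cdot\F(|F|^2)\big).
\]
In particular, wherever $F=|F|e^{i\theta}\neq0$,
\[
\partial_e\theta(z)=\pi[z,e]-|F(z)|^{-2}\operatorname{Im}\F\big(\overline{m_e}\cdot\F(|F|^2)\big)(z).
\]
\end{theorem}

\begin{proof}
The gradient of a smooth function vanishes almost everywhere on its zero set. Thus $L_eA_g=m_eA_g$ almost everywhere, and the right-hand side of \eqref{curF} equals $\overline{m_e}\cdot\F(|F|^2)$. This proves the first formula. The second is its imaginary part.
\end{proof}

For $g=\varphi$ the multiplier $m_e$ is linear, and we recover the Cauchy--Riemann type relations of \cite{Por,ACF}.

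\subsection{H\"older estimates}

In general $m_e$ is unbounded near the zeros of $A_g$. Nevertheless, the phase gradient depends continuously on the spectrogram, in a quantitative way.

For a non-empty open set $U\subseteq\{F\neq0\}$, let $\Pi(U)\in[0,\infty]$ be the best constant in the Poincar\'e inequality
\[
\min_{c\in\C}\big\|(u-c)|F|^2\big\|_{L^2(U)}\le\Pi(U)\,\big\||\nabla u|\,|F|^2\big\|_{L^2(U)},
\]
taken over all $u\in C^\infty(U)$ with $u|F|^2\in L^2(U)$. It depends only on $U$ and the spectrogram of $f$.

\begin{theorem}\label{thm:stab}
Let $\|f\|_2,\|h\|_2\le1$ and $\varepsilon:=\||H|-|F|\|_2$. For every $U$ with $\Pi(U)<\infty$, the estimate
\[
\min_{\gamma\in\T}\|(H-\gamma F)\,F\|_{L^2(U)}\le K\,(1+\Pi(U))\,\varepsilon^\kappa
\]
holds in each of the following cases.
\begin{enumerate}[a)]
\item $\kappa=1/3$, with $K$ depending only on $g$.
\item $f\in\Sch$ and $0<\kappa<1$, with $K$ depending only on $g$, $f$ and $\kappa$.
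\end{enumerate}
\end{theorem}

If $U$ is a bounded connected Lipschitz domain whose closure avoids the zeros of $F$, then $\Pi(U)<\infty$ by the classical Poincar\'e inequality. Part b) then says that $F|_U$ is recovered up to a global phase with a H\"older exponent arbitrarily close to $1$. No smoothness is required of $h$.

As in \cite{GR1}, we will apply the Poincar\'e inequality to $H/F$. The Cauchy--Riemann equations used there are replaced by the following lemma.

\begin{lemma}\label{lm:interp}
Let $D:\R^{2d}\to\C$ be continuous with $|D|\le2$, and let $\sigma:=\|DA_g\|_2$.
\begin{enumerate}[a)]
\item We have $\|D\,L_eA_g\|_2\le C\sigma^{1/3}$, where $C$ depends only on $g$.
\item Let $n\ge2$ and $M\geq1$. If $D\in C^n$ and all its derivatives of order at most $n$ are bounded by $M(1+|\zeta|)^n$, then $\|D\,L_eA_g\|_2\le CM^{1/n}\sigma^{1-1/n}$, where $C$ depends only on $g$ and $n$.
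\end{enumerate}
\end{lemma}

\begin{proof}
Write $A:=A_g\in\Sch$, and note that $\sigma\le2\|A\|_2=2$. For every $n\ge2$, H\"older's inequality gives
\[
\||\zeta|DA\|_2\le\sigma^{1-1/n}\||\zeta|^nDA\|_2^{1/n}\le C\sigma^{1-1/n}.
\]
It therefore suffices to estimate $D\,\partial_eA$.

a) Let $u$ be the real or imaginary part of $A$. For $\tau>0$, put $u_\tau:=\max(-\tau,\min(u,\tau))$. Integration by parts gives
\[
\int_{|u|<\tau}|\partial_eu|^2=\int\partial_eu_\tau\,\partial_eu=-\int u_\tau\,\partial_e^2u\le\tau\|\partial_e^2u\|_1.
\]
On the complementary set we have $|A|\ge\tau$. Hence
\[
\|D\,\partial_eu\|_2^2\le4\tau\|\partial_e^2u\|_1+\tau^{-2}\sigma^2\|\partial_eu\|_\infty^2.
\]
Choose $\tau=\sigma^{2/3}$, or let $\tau\to0$ if $\sigma=0$.

b) A product of non-zero polynomials is non-zero. By compactness of the unit sphere in the space of polynomials of degree less than $n$, any two such polynomials satisfy
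\[
|p(0)|\,|\partial_eq(0)|\le C\|pq\|_{L^2(B_1)}.
\]
Fix $\zeta$ and $0<r\le1$. Let $p$ and $q$ be the Taylor polynomials of degree $n-1$ of $D$ and $A$ at $\zeta$. Since $A\in\Sch$, we have $|pq-DA|\le CMr^n(1+|\zeta|)^{-d-1}$ on $B_r(\zeta)$. Translating and rescaling the polynomial inequality yields
\[
r^2|D(\zeta)\,\partial_eA(\zeta)|^2\le Cr^{-2d}\int_{B_r(\zeta)}|DA|^2+CM^2r^{2n}(1+|\zeta|)^{-2d-2}.
\]
Integration in $\zeta$ gives $r\|D\,\partial_eA\|_2\le C(\sigma+Mr^n)$. Choose $r=(\sigma/(2M))^{1/n}$, or let $r\to0$ if $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Consider the bilinear expression
\[
W_e(f,h):=F\,\partial_eH-H\,\partial_eF=F\,L_eH-H\,L_eF.
\]
We claim that, in both cases,
\begin{equation}\label{wronski}
\|W_e(f,h)\|_2\le C\varepsilon^\kappa.
\end{equation}
Let $J:=\overline F\,L_eF-\overline H\,L_eH$ and $S:=|F|^2-|H|^2$. Then
\[
\overline F\,W_e=S\,L_eH-HJ,\qquad\overline H\,W_e=S\,L_eF-FJ.
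\]
Adding the moduli and dividing by $|F|+|H|$, we obtain
\[
|W_e|\le|J|+\big||F|-|H|\big|\,\big(|L_eF|+|L_eH|\big).
\]
This is trivially true where $F=H=0$. By \eqref{der}, $L_eF$ and $L_eH$ are bounded by $\|X_eg\|_2$. With $D:=A_f-A_h$, formula \eqref{curF} and Lemma \ref{lm:prod} now give
\begin{equation}\label{reduce}
\|W_e(f,h)\|_2\le\|D\,L_eA_g\|_2+C\varepsilon,\qquad\|DA_g\|_2=\|S\|_2\le2\varepsilon.
\end{equation}
Since $|D|\le 2$ and $\varepsilon\le2$, Lemma \ref{lm:interp}a) proves \eqref{wronski} in case a).

In case b) we may assume $0<\varepsilon\le1$, as the other values are covered by a). Fix $n\geq2$ and $\nu>0$ such that $1-1/n-(d+1)\nu\ge\kappa$. Put $R:=\varepsilon^{-\nu}$ and
\[
h_R:=V_g^\ast(\mathbf 1_{B_R}H)=\int_{B_R}H(z)\rho(z)g\dd z.
\]
Then $\|h_R\|_2\le1$. Since $F\in\Sch$,
\[
\|h-h_R\|_2\le\|H\|_{L^2(\R^{2d}\setminus B_R)}\le\varepsilon+\|F\|_{L^2(\R^{2d}\setminus B_R)}\le C\varepsilon.
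\]
Consequently $\||V_gh_R|-|F|\|_2\le C\varepsilon$, and $\|W_e(f,h-h_R)\|_2\le C\varepsilon$ by \eqref{der}. Moreover,
\[
A_{h_R}(\zeta)=\int_{B_R}\overline{H(z)}\,e^{-\pi i[\zeta,z]}\,V_gh_R(\zeta+z)\dd z.
\]
By \eqref{der}, the derivatives of $V_gh_R$ of order $k\le n$ at a point $z$ are bounded by $C(1+|z|)^k$. Also, $\int_{B_R}|H|\le CR^d$. Thus $A_f-A_{h_R}$ satisfies the hypothesis of Lemma \ref{lm:interp}b) with $M=CR^{d+n}$. Applying \eqref{reduce} to the pair $f,h_R$, we conclude that
\[
\|W_e(f,h)\|_2\le C\varepsilon+CR^{d+1}\varepsilon^{1-1/n}\le C\varepsilon^\kappa.
\]
This proves \eqref{wronski}.

Finally, the function $u:=H/F$ is smooth on $U$ and satisfies $|\partial_eu|\,|F|^2=|W_e|$. By \eqref{wronski} for the coordinate directions, there is $c\in\C$ with
\[
\|(H-cF)F\|_{L^2(U)}\le C\,\Pi(U)\,\varepsilon^\kappa.
\]
Write $c=|c|\gamma$ with $\gamma\in\T$. Then $|cF-\gamma F|=\big||cF|-|F|\big|\le|H-cF|+\big||H|-|F|\big|$, and so
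\[
|H-\gamma F|\le2|H-cF|+\big||H|-|F|\big|.
\]
Since $|F|\le1$, the theorem follows.
\end{proof}

\section{Concluding remarks}

We have shown that the spectrogram determines the STFT up to locally constant phases in the following situations:
\begin{enumerate}[1)]
\item $g\in\M_1$ and $f\in L^2(\R^d)$ arbitrary;
\item $g\in L^2(\R^d)$ arbitrary and $f\in\M_1$;
\item $g\in\M_s$ and $f\in\M_{1-s}$ for some $0<s<1$.
\end{enumerate}
In each of them, an ambiguity can occur only if the zeros of the spectrogram disconnect the time-frequency plane. The converse fails, since the spectrograms of Hermite windows may vanish on circles although these windows do phase retrieval. Theorem \ref{thm:main}c) specifies which changes of phase actually occur, and Theorem \ref{thm:coupled} shows that they need not be independent of one another.

The implication \eqref{principle} also holds for the windows of \cite{Bar}, some of which lie outside $\M_1$. Indeed, by Lemma \ref{lm:prod}, the pieces of the signal found there have disjoint spectrograms. We have not been able to decide whether \eqref{principle} holds for all $f,g\in L^2(\R^d)$ without any further condition. The loss of the decay condition would affect both Lemma \ref{lm:disj} and Lemma \ref{lm:prop}, so a proof would need a new idea at each of these steps.

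\end{document}
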